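\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\mt}{\tilde m}
\newcommand{\calH}{\mathcal H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bracket}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A positivity threshold for geodesic Gaussian kernels}
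\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A common way to define a Gaussian kernel on a Riemannian manifold is to replace the Euclidean distance by the geodesic one. The resulting kernel need not be positive definite, yet its Gram matrices often are, and Feragen and Hauberg asked with what probability. In this article we find the order of the threshold on real-analytic manifolds of dimension $n$. For $N$ random points, with probability tending to one, the Gram matrix of $e^{-d^2/2\eps}$ is positive definite for all $\eps\le cN^{-1/n}$; on a curved or closed manifold it has a negative eigenvalue for all $\eps\ge CN^{-1/n}$. The main tool is the geometric Laplace method, carried out in a complexification of the Kim--McCann geometry, where it can be iterated down to an exponentially small remainder. We also answer a question of Li on deterministic configurations, and show that the answer characterizes analytic metrics.
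\end{abstract}

\tableofcontents

\section{Introduction}

On $\R^n$ the Gaussian function has a positive Fourier transform, so the matrix $[e^{-\abs{x_i-x_j}^2/2\eps}]$ is positive definite for any distinct points and any $\eps>0$. Kernel methods and Gaussian process models rest on this fact. When the data form a finite subset $X$ of a Riemannian manifold $(M,g)$ of dimension $n$, the obvious substitute is
\begin{equation}\label{eq:gram}
G_\eps(X)=\big[e^{-u(x,y)/\eps}\big]_{x,y\in X},\qquad u(x,y)=\tfrac12 d(x,y)^2 .
\end{equation}
It follows from a theorem of Schoenberg~\cite{Schoenberg} that a complete manifold on which all these matrices are positive semidefinite is a Euclidean space~\cite{FLH,Jayasumana}. For each fixed $\eps$, indefinite configurations are known to exist on the circle and on spheres~\cite{DMO}, on closed manifolds that are not simply connected~\cite{Li}, and on non-Euclidean symmetric spaces, some low-dimensional cases being treated numerically~\cite{DMOS}.

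In this article we are interested in the range of $\eps$ for which a \emph{given} data set yields a positive definite matrix. Feragen and Hauberg~\cite{FH} observed that this range can be large in practice, and posed as an open problem to estimate the probability of positive definiteness for a random sample. Li~\cite{Li} conjectured that positivity holds at coarse scales and is lost at fine scales, and asked for a quantitative description. The only general sufficient condition we are aware of is diagonal dominance. For $N$ points filling a region it requires the width $\sqrt\eps$ to be below the spacing, hence $\eps\lesssim N^{-2/n}$ at best.

A heuristic computation shows where the difficulty lies. On a circle of length $2\pi$, the $j$th Fourier coefficient of the kernel is the sum of a Gaussian term of size $e^{-\eps j^2/2}$ and of an alternating term of size $e^{-\pi^2/2\eps}$, up to algebraic factors. Since $N$ equally spaced points see the frequencies $\abs j\le N/2$, positivity should be lost near $\eps=2\pi/N$. The sign is thus decided by two exponentially small quantities. On a curved manifold the kernel already differs from a flat Gaussian at order $\eps$, so that neither a comparison with the flat case nor a finite expansion in powers of $\eps$ is precise enough.

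Our starting point is the geometric Laplace method of L\'eger and Vialard~\cite{LV}. They showed that integrals of $e^{-u/\eps}$ are governed by the Kim--McCann metric~\cite{KM} of $u$, and that the Kim--McCann volume form is the measure which normalizes the leading term. We apply this idea after extending $u$ to complex points. With that volume form, $e^{-u/\eps}$ becomes the kernel of a self-adjoint operator $Q$ which acts on holomorphic functions as the identity up to $O(\sqrt\eps)$. The estimate survives deformations of the submanifold of integration, and for this reason it can be iterated about $1/(\eps\log\frac1\eps)$ times. A truncated Neumann series for $Q^{-1}$ then produces a positive semidefinite kernel exponentially close to $e^{-u/\eps}$. Our main result is the following.

\begin{theorem*}[Informal]
Let $M$ be a real-analytic Riemannian manifold of dimension $n$ which is closed or not flat, and let $X_N$ consist of $N$ independent points drawn from a nondegenerate compactly supported density. With probability tending to one as $N\to\infty$,
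\[
\big(0,cN^{-1/n}\big]\ \subset\ \{\eps>0: G_\eps(X_N)\text{ is positive semidefinite}\}\ \subset\ \big(0,CN^{-1/n}\big).
\]
On a closed manifold the same holds for every sufficiently dense quasi-uniform configuration, and this last property forces the metric to be analytic.
\end{theorem*}

Positivity is therefore lost when the spacing of the points is of order $\eps$, rather than $\sqrt\eps$. At the threshold, a ball whose radius is the width of the kernel contains about $\sqrt N$ sample points. We determine the order of the threshold, with no logarithmic loss; we do not claim that the constants $c$ and $C$ can be made to agree.

Several ingredients come from complex analysis. The complexified geometry is that of Grauert tubes~\cite{GS,LS}, and its cross-difference is Calabi's diastasis~\cite{Calabi}. Deforming contours and weights together is Sj\"ostrand's method~\cite{Sjostrand}. The closest results to our exponentially small remainder are those on Bergman kernels with analytic weights~\cite{RSV,DHS}; the proof given here is direct and uses no analytic symbol calculus.

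Section~\ref{sec:geometry} sets up the complexified geometry. The main results are stated and proved in Section~\ref{sec:main}, using an upper bound on the remainder obtained in Section~\ref{sec:laplace} and lower bounds obtained in Section~\ref{sec:lower}. Section~\ref{sec:examples} contains examples.

\paragraph{Notation.} We write $k_\eps=e^{-u/\eps}$ and $k_\eps(\alpha,\beta)=\iint k_\eps\,d\alpha\,d\beta$ for real signed measures $\alpha,\beta$, whose total variation is denoted by $\norm\cdot$. On $\C^n$, $z\cdot w=\sum z^iw^i$ is bilinear and $dx$ is the Lebesgue measure. Derivatives of $u(z,w)$ are denoted by $u_z,u_{zz},u_{zw}$. A set is $s$-separated if its points are at mutual distance at least $s$. The positive constants $c,C$ may change from line to line and never depend on $\eps$ or $N$.

\section{The complexified Kim--McCann geometry}\label{sec:geometry}

The positive half of our results uses only the following properties of the squared distance.

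\begin{assumption}[Assumptions on $M$ and $u$]\label{ass:u}
$M$ is a real-analytic manifold of dimension $n\ge1$, and $u\colon M\times M\to[0,\infty)$ is continuous, symmetric and vanishes exactly on the diagonal. It is real-analytic near the diagonal, and $g(x)=-u_{zw}(x,x)$ is positive definite.
\end{assumption}

This holds for $u=\frac12d^2$ on a complete connected analytic Riemannian manifold, $g$ being the given metric.

\subsection{Review of the Kim--McCann metric}

The Kim--McCann metric is the pseudo-metric on $M\times M$ with quadratic form $(\xi,\eta)\mapsto-u_{zw}(\xi,\eta)$. Up to a constant factor its volume form has density
\[
\mt(z,w)=\det\big(-u_{zw}(z,w)\big).
\]
Differentiating $u_z(x,x)=0$ gives $u_{zz}=u_{ww}=-u_{zw}=g$ on the diagonal. It is shown in~\cite{LV} that $(2\pi\eps)^{-n/2}e^{-u/\eps}\mt$ concentrates on the Riemannian volume of the diagonal, with a first-order correction made of curvature terms. We need a complex counterpart of the leading term, which is proved in Lemma~\ref{lem:laplace}.

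\subsection{Calculus on \texorpdfstring{$\Sigma$}{Sigma}}\label{sec:calculus}

Fix a compact set $K\subset M$. Let $M_\C$ be a complexification of $M$ with conjugation $z\mapsto\bar z$~\cite{WB}, and let $\dist$ be a conjugation-invariant Riemannian distance on it. Near the diagonal of $K$ the function $u$ extends holomorphically, with $u(z,w)=u(w,z)$ and $\overline{u(z,w)}=u(\bar z,\bar w)$. The role of the diagonal is now played by the graph
\[
\Sigma=\{(z,\bar z)\}\subset M_\C\times M_\C .
\]
On it we define the real function $\varphi(z)=-u(z,\bar z)$, which vanishes on $M$, and the cross-difference
\[
\Delta(z,x)=u(z,\bar x)+u(x,\bar z)-u(z,\bar z)-u(x,\bar x)=2\re u(z,\bar x)+\varphi(z)+\varphi(x).
\]

Cover $K$ by finitely many holomorphic charts which commute with conjugation, have image $(0,1)^n+i(-1,1)^n$, and extend beyond the closures of their domains. Choose $\delta>0$ so that the $2\delta$-neighborhood of each $y\in K$ lies in the domain of one of these charts, denoted by $\kappa_y$. Let $\Omega$ be the $\delta$-neighborhood of $K$ in $M_\C$. Composing $\kappa_y$ with a real affine map, we get \emph{centered coordinates} at $y$, in which $y=0$ and $g(0)=I$. In these coordinates, uniformly in $y\in K$,
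\begin{equation}\label{eq:flat}
u_{zz},\,u_{ww},\,-u_{zw}=I+O(\abs z+\abs w).
\end{equation}

\begin{lemma}\label{lem:cross}
If $\delta$ is small, then $\Delta(z,x)\ge c\dist(z,x)^2$ for $z,x\in\Omega$ with $\dist(z,x)<\delta$. Moreover $\mt(x,\bar x)\,dx$ is a positive measure on $\Omega$, independent of the chart.
\end{lemma}

\begin{proof}
In centered coordinates at a point of $K$ near $z$, with $\xi=z-x$,
\[
\Delta(z,x)=-\int_0^1\!\!\int_0^1u_{zw}(x+t\xi,\bar x+t'\bar\xi)(\xi,\bar\xi)\,dt\,dt'=(1+O(\delta))\abs\xi^2
\]
by~\eqref{eq:flat}. The matrix $-u_{zw}(x,\bar x)$ is the complex Hessian of $\varphi$, so the measure is the volume of a K\"ahler metric.
\end{proof}

\subsection{Two formulas for the squared distance}

In this subsection $u=\frac12d^2$. Let $\calH_\eps(\R^m)$ be the real reproducing kernel Hilbert space of the Euclidean Gaussian $e^{-\abs{x-y}^2/2\eps}$.

\begin{lemma}\label{lem:rkhs}
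\begin{enumerate}[(i)]
\item Each $f$ in the unit ball of $\calH_\eps(\R^m)$ extends to an entire function with $\abs{f(z)}\le e^{\abs{\im z}^2/\eps}$.
\item Let $Y\subset M$ be finite and isometric to a subset of $\R^m$, and suppose that $G_\eps(Y\cup\{p\})$ is positive semidefinite. Then some $f$ in that unit ball agrees with $k_\eps(p,\cdot)$ on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The feature map $z\mapsto e^{-z\cdot z/2\eps}\big(z^\alpha/\sqrt{\alpha!\,\eps^{\abs\alpha}}\big)_\alpha$ is entire and has norm $e^{\abs{\im z}^2/\eps}$, which gives (i). In (ii), Cauchy--Schwarz gives $\abs{k_\eps(\delta_p,\sigma)}^2\le k_\eps(\sigma,\sigma)$ for $\sigma$ supported on $Y$, and the Riesz theorem provides $f$.
\end{proof}

\begin{lemma}\label{lem:third}
Let $B$ be a small convex geodesic ball on which $g$ is not flat. Then there are $p\in B$ and a unit-speed geodesic $\gamma$ in $B$ such that $U(t)=u(p,\gamma(t))$ satisfies $U'''(0)\ne0$.
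\end{lemma}

\begin{proof}
Otherwise $u(p,\gamma(t))$ is always a polynomial of degree at most $2$ in $t$. Along a unit-speed geodesic, in a parallel normal frame, let $\mathsf R(t)$ be the Jacobi operator and $\mathsf H(s,t)$ the Hessian of $u(\cdot,\gamma(s))$ at $\gamma(t)$. Then $\mathsf H$ is quadratic in $s$, so its usual expansion is exact: $\mathsf H=I-\frac13(t-s)^2\mathsf R(t)$. The Riccati equation
\[
(t-s)\,\partial_t\mathsf H=\mathsf H-\mathsf H^2-(t-s)^2\mathsf R(t)
\]
becomes $3\mathsf R'(t)=(t-s)\mathsf R(t)^2$ for all $s\neq t$. Hence $\mathsf R^2=0$, and $\mathsf R=0$ by symmetry. So $B$ is flat, a contradiction.
\end{proof}

\section{The positivity threshold}\label{sec:main}

\subsection{The main result}

Let $\mu$ be a probability measure on $M$ with compact support $K$ and bounded density with respect to the volume of $g$. Let $X_N$ consist of $N$ independent points of law $\mu$. For the negative half of the result we need the sample to see that the space is not Euclidean.

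\begin{assumption}[Assumptions on $M$ and $\mu$]\label{ass:mu}
$M$ is a complete connected analytic Riemannian manifold, $u=\frac12d^2$, and one of the following holds.
\begin{enumerate}[(a)]
\item $M$ is not flat, and the density of $\mu$ is bounded below by a positive constant on some nonempty open set.
\item $M$ is closed, and the density of $\mu$ is bounded below by a positive constant on $M$.
\end{enumerate}
\end{assumption}

In case (a) the obstruction is local and comes from the curvature. Case (b) is only needed for closed flat manifolds, where it comes from the cut locus.

\begin{theorem}\label{thm:random}
\begin{enumerate}[(i)]
\item Under Assumption~\ref{ass:u} there exists $c>0$ such that, with probability tending to one as $N\to\infty$, the matrix $G_\eps(X_N)$ is positive definite for every $\eps\le cN^{-1/n}$.
\item Under Assumption~\ref{ass:mu} there exists $C>0$ such that, with probability tending to one as $N\to\infty$, it has a negative eigenvalue for every $\eps\ge CN^{-1/n}$.
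\end{enumerate}
\end{theorem}

For a finite set $X$ with at least two points, let $s(X)$ be the minimal distance between its points and $h(X)=\sup_{x\in M}d(x,X)$.

\begin{theorem}\label{thm:det}
Let $M$ be a closed connected smooth Riemannian manifold and $u=\frac12d^2$. If the metric is analytic, there exist $c,C,h_0>0$ such that for every $X$:
\begin{enumerate}[(i)]
\item $G_\eps(X)$ is positive definite for all $\eps\le c\,s(X)$;
\item if $h(X)\le h_0$, then $G_\eps(X)$ has a negative eigenvalue for all $\eps\ge C\,h(X)$.
\end{enumerate}
Conversely, if for some $c>0$ the matrix $G_\eps(X)$ is positive semidefinite whenever $\eps\le c\,s(X)$, then $M$ has an analytic atlas in which the metric is analytic.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:random} does not follow from Theorem~\ref{thm:det}. For a uniform random sample, $s(X_N)$ is of order $N^{-2/n}$ and $h(X_N)$ of order $(\log N/N)^{1/n}$. The clusters and holes of the sample turn out not to affect the order of the threshold.
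\end{remark}

\subsection{Point configurations}

We start with an interpolation lemma. Its first step is a standard use of band-limited functions, as in the stability estimates of~\cite{NW}.

\begin{lemma}\label{lem:interp}
Let $Y\subset\R^n$ be a finite $s_0$-separated set which is the union of sets $Y_1,\dots,Y_m$, where $Y_j$ is $s_j$-separated and $s_0,\dots,s_m\le1$. For each $y_0\in Y$ there is an entire function $P$ with $P(y_0)=1$, $P=0$ on $Y\setminus\{y_0\}$, and
\[
\abs{P(z)}\le(C/s_0)^m\exp\Big(C\abs{\im z}\sum_{j=1}^m\frac1{s_j}\Big),\qquad C=C(n).
\]
\end{lemma}

\begin{proof}
Let $b$ be the Fourier transform of a smooth bump in the unit ball, so that $b(0)=1$ and $\abs{b(z)}\le C(1+\abs{\re z})^{-n-1}e^{\abs{\im z}}$. Fix $j$ and write $s=s_j$. The set $Y'=\{y_0\}\cup\{y\in Y_j:\abs{y-y_0}\ge s/2\}$ is $s/2$-separated. For $T=T(n)$ large, the matrix $[b(T(y-y')/s)]_{y,y'\in Y'}$ is within $\frac12$ of the identity as an operator on $\ell^\infty$. Hence some $P_j(z)=\sum_{y\in Y'}a_y\,b(T(z-y)/s)$ with $\abs{a_y}\le2$ equals $1$ at $y_0$ and $0$ on the rest of $Y'$. It satisfies $\abs{P_j}\le Ce^{T\abs{\im z}/s}$.

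At most one point $y_1$ of $Y_j$ is not in $Y'$. If there is one, let $e=(y_0-y_1)/\abs{y_0-y_1}$ and multiply $P_j$ by
\[
\frac{\sin(e\cdot(z-y_1)/s)}{\sin(\abs{y_0-y_1}/s)},
\]
which is bounded by $(C/s_0)e^{\abs{\im z}/s}$. Finally take $P=\prod_jP_j$.
\end{proof}

The next lemma splits a random set into separated pieces. The procedure is a parking process on a tree, see~\cite{GP}.

\begin{lemma}\label{lem:parking}
Let $Y$ be a Poisson process on $(0,1)^n$ with intensity at most $\lambda$, and let $h=2^{-\ell}$ satisfy $\lambda h^n\le2^{-n-3}$. With probability at least $1-h$, the set $Y$ is the union of $2^n\ell$ sets $Y_j$ which are $s_j$-separated, with $s_j\le1$ and $\sum_j1/s_j\le2^{n+1}/h$.
\end{lemma}

\begin{proof}
Call level $i$ the dyadic cubes of side $2^ih$, for $0\le i\le\ell$. A cube of level $0$ receives the points it contains. Each cube keeps one of the points it receives, if any, and passes the others to its parent. Let $\zeta=2^{n+2}$, and let $a_i$ be the maximum of $\mathbb E[\zeta^Z]-1$ over the cubes of level $i$, where $Z$ is the number of points received. Then $a_0\le e^{\lambda h^n\zeta}-1\le1$. Since $\zeta^{(Z-1)_+}-1\le(\zeta^Z-1)/\zeta$ and the children of a cube are independent, by induction
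\[
a_{i+1}\le(1+a_i/\zeta)^{2^n}-1\le e^{a_i/4}-1\le a_i/2 .
\]
So the top cube receives no point with probability at least $1-a_\ell\ge1-h$. In that case every point is kept at some level $i<\ell$. Sort the points kept at level $i$ according to the parities of the $n$ indices of their cube. This gives $2^n$ sets which are $2^ih$-separated.
\end{proof}

For the opposite direction, let $B\subset\R^n$ be a ball and $\Lambda=11n2^n$. We say that a finite set $X$ is \emph{$D$-norming on $B$}, for an integer $D\ge1$, if
\[
\sup_B\abs P\le\Lambda^D\max_{X\cap B}\abs P\qquad\text{for all real polynomials $P$ of degree at most $D$.}
\]
We recall the inequality of Brudnyi and Ganzburg~\cite{BG}: for such $P$ and any $E\subset B$ of positive measure,
\begin{equation}\label{eq:remez}
\sup_B\abs P\le\big(4n\abs B/\abs E\big)^D\sup_E\abs P .
\end{equation}

\begin{lemma}\label{lem:norming}
\begin{enumerate}[(i)]
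\item There is $c>0$ such that $X$ is $D$-norming on $B$ whenever every point of $B$ is within $c/D$ of $X$.
\item If the density of $\mu$ is bounded below on $B$, there is $C>0$ such that for $N\ge CD^n$ the sample $X_N$ is $D$-norming on $B$ with probability at least $1-e^{-D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit ball and $\sup_B\abs P=1$.

(i) Let $\tilde P=(1-\abs x^2)^DP$, and let $\abs{\tilde P}$ attain its maximum $m$ over $\bar B$ at $x_0$. By~\eqref{eq:remez} with $E=\frac12B$ we have $m\ge\theta^D$, where $\theta=3/(16n2^n)$. Hence $1-\abs{x_0}^2\ge\theta$. Bernstein's inequality on chords gives $\abs{\nabla\tilde P(x)}\le3Dm/\sqrt{1-\abs x^2}$. Thus $\abs P\ge\abs{\tilde P}\ge m/2\ge\Lambda^{-D}$ within distance $c/D$ of $x_0$.

(ii) By~\eqref{eq:remez}, the set $\{x\in B:P^2>\Lambda^{-2D}\}$ has at least half the volume of $B$, so its $\mu$-measure is at least some fixed $\alpha>0$. These sets are positivity sets of polynomials of degree at most $2D$, so they form a family of Vapnik--Chervonenkis dimension $V\le(2D+1)^n$. By density we may restrict to countably many $P$. The net theorem~\cite{BEHW} states that $N\ge C_\alpha(V+\log\frac1\eta)$ independent points meet all members of measure at least $\alpha$ of such a family, with probability at least $1-\eta$. Take $\eta=e^{-D}$.
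\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:random} and of Theorem~\ref{thm:det}(i)--(ii)]
We use Corollary~\ref{cor:criterion} and Proposition~\ref{prop:curvature}, which are proved below. The converse in Theorem~\ref{thm:det} is proved in Section~\ref{sec:analytic}.

\paragraph{Small $\eps$, random points.}
With probability tending to one, $X_N$ is contained in a Poisson process of intensity $2N\mu$. Apply Lemma~\ref{lem:parking} in each of the finitely many charts, with $h$ of order $N^{-1/n}$. Also, the probability that two sample points are within $N^{-3}$ in some chart is $O(N^{2-3n})$. So with probability tending to one, Lemma~\ref{lem:interp} provides for each $y\in X_N$ an interpolating function in the chart $\kappa_y$ with
\[
\abs{P(z)}\le\exp\big(C\log^2N+CN^{1/n}\abs{\im z}\big).
\]
If $c$ is small and $N$ is large, the hypotheses of Corollary~\ref{cor:criterion} then hold for every $\eps\le cN^{-1/n}$. This proves Theorem~\ref{thm:random}(i).

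\paragraph{Small $\eps$, separated points.}
Take $K=M$. The set $X$ has at most $Cs(X)^{-n}$ points, and Lemma~\ref{lem:interp} with $m=1$ gives $\abs{P(z)}\le Cs(X)^{-1}e^{C\abs{\im z}/s(X)}$. Corollary~\ref{cor:criterion} applies for $\eps\le c\,s(X)$ with $c$ small. This proves Theorem~\ref{thm:det}(i).

\medskip
For the negative statements we establish the following claim. \emph{There are finitely many coordinate balls, on which the density of $\mu$ is bounded below, and constants $C_1,\eps_1>0$, such that if $X$ is $D$-norming on each ball then $G_\eps(X)$ has a negative eigenvalue for $C_1/D\le\eps\le\eps_1$.} We use repeatedly that a function $f$ holomorphic and bounded by $L$ on $\{\abs z<R\}\subset\C^n$ differs from its Taylor polynomial of degree $D$ by at most
\begin{equation}\label{eq:taylor}
L(r/R)^D\qquad\text{on }\{\abs z\le r\},\quad r\le R/2 .
\end{equation}

\paragraph{Large $\eps$, curved case.}
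Take an analytic chart inside the open set of Assumption~\ref{ass:mu}(a), and $R$ so small that $u$ is holomorphic and bounded by some $C_0$ for $\abs z,\abs w<R$. Let $B$ be the real ball of radius $r=R/(2\Lambda^2)$. Proposition~\ref{prop:curvature} gives, for small $\eps$, a measure $\sigma$ on $B$ with $\norm\sigma=1$ and $k_\eps(\sigma,\sigma)\le-e^{-A/\eps}$.

If $X$ is $D$-norming on $B$, the Hahn--Banach theorem yields a measure $\sigma'$ on $X\cap B$ with $\norm{\sigma'}\le\Lambda^D$ which agrees with $\sigma$ on polynomials of degree at most $D$. Applying~\eqref{eq:taylor} to $k_\eps(\cdot,y)$,
\[
\abs{k_\eps(\sigma',\sigma')-k_\eps(\sigma,\sigma)}=\abs{k_\eps(\sigma'-\sigma,\sigma'+\sigma)}\le4\Lambda^{2D}e^{C_0/\eps}(r/R)^D=4e^{C_0/\eps}2^{-D}.
\]
For $D\ge C_1/\eps$ this is less than $e^{-A/\eps}$, and so $k_\eps(\sigma',\sigma')<0$.

\paragraph{Large $\eps$, flat case.}
Here $M=\R^n/\Gamma$ is closed. Fix $p_0\in\R^n$ and a ball $B$ of radius $r$ centered on the boundary of its Dirichlet cell, small enough to project isometrically to $M$. Choose closed balls $B',B''\subset B$ inside the open Dirichlet cells of $p_0$ and of another point $\gamma p_0$, $\gamma\in\Gamma$. Write $E_a(x)=e^{-\abs{x-a}^2/2\eps}$. For $p$ in a small ball $B_0$ around $p_0$ and for small $\eps$,
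\[
k_\eps(p,\cdot)=E_p\text{ on }B',\qquad k_\eps(p,\cdot)=E_{\gamma p}\text{ on }B'',\qquad E_{\gamma p}-E_p\ge e^{-C/\eps}\text{ on }B''.
\]
Let $X$ be $D$-norming on $B_0$, $B'$ and $B''$, and pick $p\in X\cap B_0$. By~\eqref{eq:remez} there is a fixed $\Lambda_1\ge1$ such that $\sup_B\abs P\le\Lambda_1^D\max_{X\cap B'}\abs P$ in degree at most $D$, and likewise for $B''$.

Suppose that $G_\eps(X)$ is positive semidefinite, and take $f$ from Lemma~\ref{lem:rkhs}(ii) with $Y=X\cap B$. Then $f-E_p$ vanishes on $X\cap B'$ and is bounded by $2e^{\abs{\im z}^2/\eps}$. Applying~\eqref{eq:taylor} at the center of $B$ with $R=2\Lambda_1r$, we get $\sup_B\abs{f-E_p}\le4e^{R^2/\eps}2^{-D}$. The same holds for $f-E_{\gamma p}$. Hence $e^{-C/\eps}\le8e^{R^2/\eps}2^{-D}$, which is false for $D\ge C_1/\eps$. The claim is proved.

\paragraph{Conclusion.}
By the Schur product theorem, if $G_\eps(X)$ is positive semidefinite then so is $G_{\eps/j}(X)$ for all integers $j\ge1$. When $\eps>\eps_1$, one of the numbers $\eps/j$ lies in $[\eps_1/2,\eps_1]$. So if $D\ge2C_1/\eps_1$, the claim extends to all $\eps\ge C_1/D$. By Lemma~\ref{lem:norming} we can take $D=\lfloor cN^{1/n}\rfloor$ for $X_N$, with probability tending to one, and $D=\lfloor c/h(X)\rfloor$ for a deterministic set. This proves part (ii) of both theorems.
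\end{proof}

\section{Laplace method with exponentially small remainder}\label{sec:laplace}

\subsection{Statement of the result}

We work under Assumption~\ref{ass:u}, with the notation of Section~\ref{sec:calculus}.

\begin{theorem}\label{thm:garding}
There exist $c_*,C_*>0$ and a function $\omega(\eps)\to0$ such that the following holds for all small $\eps$ and all signed measures $\sigma$ on $K$.
\begin{enumerate}[(i)]
\item $k_\eps(\sigma,\sigma)\ge-e^{-c_*/\eps}\norm\sigma^2$.
\item If $y\in K$ and $P$ is entire with $\abs{P(z)}\le Le^{\tau\abs{\im z}/\eps}$, then
\begin{multline*}
\Big\lvert\int_{\dist(x,y)<\delta}k_\eps(x,y)P(\kappa_y(x))\,d\sigma(x)\Big\rvert\\
\le Le^{(C_*\tau^2+\omega(\eps))/\eps}\Big(\sqrt{k_\eps(\sigma,\sigma)_+}+e^{-c_*/\eps}\norm\sigma\Big).
\end{multline*}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:criterion}
There exist $\tau_0,\eps_0>0$ with the following property. Let $\eps<\eps_0$ and let $X\subset K$ have at most $e^{\tau_0/\eps}$ points. Suppose that for each $y\in X$ there is an entire $P$ with $\abs{P(z)}\le e^{\tau_0(1+\abs{\im z})/\eps}$, such that $P\circ\kappa_y$ equals $1$ at $y$ and vanishes at the other points of $X$ in the domain of $\kappa_y$. Then $G_\eps(X)$ is positive definite.
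\end{corollary}

\begin{proof}
Suppose $\sigma\ne0$ is supported on $X$ and $k_\eps(\sigma,\sigma)\le0$. Choose $y$ maximizing $\abs{\sigma(\{y\})}$, so that $\norm\sigma\le e^{\tau_0/\eps}\abs{\sigma(\{y\})}$. Theorem~\ref{thm:garding}(ii) gives $c_*\le2\tau_0+C_*\tau_0^2+\omega(\eps)$, which is false when $\tau_0$ and $\eps_0$ are small.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:garding}}

On $\Omega$ we introduce the normalized Kim--McCann volume and a kernel,
\begin{gather*}
d\nu(x)=(\pi\eps)^{-n}\mt(x,\bar x)\,dx,\\
q(z,x)=\mathbf 1_{\dist(z,x)<\delta}\;\exp\Big(-\frac{u(z,\bar x)+\varphi(z)/2+\varphi(x)/2}{\eps}\Big).
\end{gather*}
The kernel is Hermitian, and by Lemma~\ref{lem:cross}
\begin{equation}\label{eq:decay}
\abs{q(z,x)}\le e^{-c\dist(z,x)^2/\eps}.
\end{equation}
So $Qf(z)=\int_\Omega q(z,x)f(x)\,d\nu(x)$ defines a self-adjoint operator on $L^2(\nu)$, which also satisfies $\sup\abs{Qf}\le C\sup\abs f$. On $K\times K$ we have $q=k_\eps+O(e^{-c/\eps})$.

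We start with the Laplace estimate. We use centered coordinates at a point of $K$ and write $B_r$ for the complex ball of radius $r$ around $0$. The constants $r,\beta>0$ below are small, uniform over $K$, and such that $B_{10r}$ lies within $\delta/2$ of the center. Let $\chi$ be a smooth radial cutoff with values in $[0,1]$, equal to $1$ on $B_r$ and supported in $B_{2r}$.

\begin{lemma}\label{lem:laplace}
Let $f=ve^{-\varphi/2\eps}$ with $v$ holomorphic on $B_{4r}$, and suppose that $\abs{f(z)}\le ae^{\beta\abs z^2/\eps}$ there. Then for $\abs{z_0}<r$,
\[
\Big\lvert\int\chi(x-z_0)\,q(z_0,x)f(x)\,d\nu(x)-f(z_0)\Big\rvert\le C\sqrt\eps\,ae^{\beta\abs{z_0}^2/\eps}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(z)=\varphi(z)/2+\beta\abs z^2$, so that $\abs v\le ae^{\Phi/\eps}$. For $\abs b\le3\beta r$ we integrate over the translate $\{(x,\bar x+b)\}$ of $\Sigma$. With $x=z_0+\xi$, put
\begin{gather*}
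E_b(\xi)=u(x,\bar x+b)-u(z_0,\bar x+b),\\
I(b)=(\pi\eps)^{-n}\int\chi(\xi)\,e^{E_b(\xi)/\eps}\,v(x)\,\mt(x,\bar x+b)\,d\xi .
\end{gather*}
The statement to be proved is $\abs{I(0)-v(z_0)}\le C\sqrt\eps\,ae^{\Phi(z_0)/\eps}$. By~\eqref{eq:flat}, for $\abs\xi\le2r$,
\begin{align*}
E_b(\xi)&=u_z(z_0,\bar z_0+b)\cdot\xi+\tfrac12\xi\cdot\xi-\abs\xi^2+O(r\abs\xi^2),\\
\Phi(x)-\Phi(z_0)&=\re\big[(2\beta\bar z_0-u_z(z_0,\bar z_0))\cdot\xi\big]+\abs{\im\xi}^2+O((r+\beta)\abs\xi^2).
\end{align*}
Since $\frac12\re(\xi\cdot\xi)-\abs\xi^2+\abs{\im\xi}^2=-\frac12\abs\xi^2$, for small $r$ and $\beta$ we obtain
\begin{equation}\label{eq:phase}
\re E_b(\xi)+\Phi(x)-\Phi(z_0)\le\re(\ell_b\cdot\xi)-\tfrac13\abs\xi^2,
\end{equation}
where $\ell_b=u_z(z_0,\bar z_0+b)-u_z(z_0,\bar z_0)+2\beta\bar z_0$. The same bound holds when $E_b$ is replaced by its second-order Taylor polynomial in $(\xi,\bar\xi)$. As $u_{zw}=-I+O(r)$, we have $\abs{\ell_b}\le6\beta r$, and there is $b_*$ with $\abs{b_*}\le3\beta r$ and $\ell_{b_*}=0$.

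\paragraph{Moving the submanifold.}
Apart from $\chi$, the integrand of $I(b)$ is a holomorphic function of $(x,\bar x+b)$. Its derivative in $b$ is therefore its derivative in $\bar x$, and an integration by parts moves this derivative onto $\chi$. On the support of $\nabla\chi$ the right-hand side of~\eqref{eq:phase} is at most $-r^2/4$, provided $\beta\le1/72$. Hence
\[
\abs{I(b_*)-I(0)}\le C\eps^{-n}e^{-r^2/4\eps}\,ae^{\Phi(z_0)/\eps}.
\]

\paragraph{Laplace expansion at $b_*$.}
As in the remainder estimate of~\cite{LV}, we compare the phase $E=E_{b_*}$ with its second-order Taylor polynomial $E^{(2)}$. Let $\mathsf A=-u_{zw}(z_0,\bar z_0+b_*)$. Both phases satisfy~\eqref{eq:phase} with no linear term. Replacing $E$ by $E^{(2)}$ and $\mt$ by $\det\mathsf A$ thus changes $I(b_*)$ by at most
\[
Cae^{\Phi(z_0)/\eps}\,\eps^{-n}\int_{\C^n}\Big(\frac{\abs\xi^3}{\eps}+\abs\xi\Big)e^{-\abs\xi^2/3\eps}\,d\xi\le C\sqrt\eps\,ae^{\Phi(z_0)/\eps}.
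\]
Now $e^{E^{(2)}/\eps}v=e^{-\mathsf A(\xi,\bar\xi)/\eps}\,V(\xi)$, where $V$ is holomorphic and $V(0)=v(z_0)$. Averaging over the rotations $\xi\mapsto e^{it}\xi$ replaces $V$ by $V(0)$. What is left is
\[
v(z_0)\,\frac{\det\mathsf A}{(\pi\eps)^n}\int\chi(\xi)\,e^{-\mathsf A(\xi,\bar\xi)/\eps}\,d\xi=v(z_0)\big(1+O(e^{-c/\eps})\big),
\]
because $\int e^{-\mathsf A(\xi,\bar\xi)}d\xi=\pi^n/\det\mathsf A$ for $\mathsf A$ close to $I$. The Kim--McCann volume cancels the Gaussian determinant, whatever the value of $b_*$.
\end{proof}

Fix a small $c_0>0$. A Borel function $f$ on $\Omega$ is called \emph{admissible of size $A$} if $\abs f\le A$ and if, in centered coordinates at each point of $K$, there is a holomorphic $v$ on $B_{4r}$ with
\[
\abs{f-ve^{-\varphi/2\eps}}\le Ae^{-c_0/\eps}\quad\text{on }B_{4r}.
\]
Sizes are subadditive. When $c_0$ is small enough, \eqref{eq:decay} gives two families of examples.
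\begin{enumerate}[(a)]
\item If $\abs f\le A$, then $Qf$ is admissible of size $CA$. Indeed the integral over $B_{8r}$ has the form $ve^{-\varphi/2\eps}$ on $B_{4r}$, and the rest is exponentially small there.
\item For $y$ and $P$ as in Theorem~\ref{thm:garding}(ii), $f=q(\cdot,y)\,P\circ\kappa_y$ is admissible of size $Le^{C\tau^2/\eps}$. Indeed $\abs{f(z)}\le Le^{C\tau^2/\eps}e^{-c\dist(z,y)^2/\eps}$. If $y\in B_{8r}$ then $f$ has exactly the required form on $B_{4r}$, and otherwise we take $v=0$.
\end{enumerate}

\begin{lemma}\label{lem:iterate}
Let $J$ be the least odd integer larger than $1/(\eps\log\frac1\eps)$. There is $c_1>0$ such that, for small $\eps$ and any admissible $f$ of size $A$,
\[
\abs{(I-Q)^Jf}\le Ae^{-c_1/\eps}\quad\text{on }K.
\]
\end{lemma}

\begin{proof}
Take $A=1$ and $f_j=(I-Q)^jf$. By (a), $f_j$ is admissible of size $C_2^j$ for some $C_2\ge1$. In centered coordinates at a point of $K$, set
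\[
a_j=\sup_{B_{4r}}\abs{f_j(z)}e^{-\beta\abs z^2/\eps}.
\]
The points with $\abs{z_0}\ge r$ contribute at most $C_2^{j+1}e^{-\beta r^2/\eps}$ to $a_{j+1}$. Let $\abs{z_0}<r$. In $f_{j+1}(z_0)=f_j(z_0)-Qf_j(z_0)$ we can insert the cutoff $\chi$ in the integral, and replace $f_j$ by its approximation $ve^{-\varphi/2\eps}$, at a cost $CC_2^je^{-c/\eps}$. Lemma~\ref{lem:laplace} then applies with $a=a_j+C_2^je^{-c_0/\eps}$. Altogether,
\[
a_{j+1}\le C\sqrt\eps\,a_j+CC_2^je^{-c/\eps}.
\]
Since $a_0\le1$, for small $\eps$ we get $a_J\le\eps^{J/3}+CJC_2^Je^{-c/\eps}$. Here $\eps^{J/3}\le e^{-1/3\eps}$ and $JC_2^J=e^{o(1/\eps)}$. Finally $\abs{f_J(0)}\le a_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:garding}]
Let $S=\sum_{j=0}^{J-1}(I-Q)^j$, so that $QS=I-(I-Q)^J$. Since $J$ is odd,
\[
\sum_{j=0}^{J-1}t^j=\tfrac12(1+t^{J-1})+\tfrac12(1+t)^2(1+t^2+\dots+t^{J-3})\ge\tfrac12\qquad(t\in\R).
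\]
As $Q$ is self-adjoint, this gives $S\ge\frac12$ on $L^2(\nu)$.

Let $F=\int q(\cdot,y)\,d\sigma(y)$, which is admissible of size $\norm\sigma$ by (b) with $P=1$. For bounded $f$ we have $\int Qf\,d\sigma=\bracket{f,F}_{L^2(\nu)}$. By Lemma~\ref{lem:iterate}, for admissible $f$ of size $A$,
\begin{equation}\label{eq:pairing}
\Big\lvert\int f\,d\sigma-\bracket{Sf,F}_{L^2(\nu)}\Big\rvert\le Ae^{-c_1/\eps}\norm\sigma .
\end{equation}
Taking $f=F$ and recalling that $q=k_\eps+O(e^{-c/\eps})$ on $K\times K$, we obtain
\begin{equation}\label{eq:coercive}
k_\eps(\sigma,\sigma)\ge\tfrac12\norm F_{L^2(\nu)}^2-Ce^{-c/\eps}\norm\sigma^2,
\end{equation}
which proves (i). For (ii), take $f$ as in (b). We have
\[
\norm{Sf}_{L^2(\nu)}\le JC_2^J\,\nu(\Omega)^{1/2}A=Ae^{o(1/\eps)},\qquad A=Le^{C\tau^2/\eps}.
\]
The result follows from~\eqref{eq:pairing}, Cauchy--Schwarz and~\eqref{eq:coercive}.
\end{proof}

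\section{Lower bounds on the remainder}\label{sec:lower}

In this section $u=\frac12d^2$ and $\calH_\eps=\calH_\eps(\R)$. Both arguments use that $k_\eps$ is exactly the Euclidean Gaussian along a minimizing geodesic.

\subsection{The effect of curvature}

The next result shows that Theorem~\ref{thm:garding}(i) is sharp, up to the value of $c_*$.

\begin{prop}\label{prop:curvature}
Let $M$ be complete, connected, analytic and not flat, and let $B\subset M$ be a nonempty open set. There exists $A>0$ such that for all small $\eps$, some signed measure $\sigma$ on $B$ satisfies $\norm\sigma=1$ and $k_\eps(\sigma,\sigma)\le-e^{-A/\eps}$.
\end{prop}

\begin{proof}
Shrink $B$ to a small convex ball. By analyticity it is not flat. Take $p$ and $\gamma\colon[-r,r]\to B$ from Lemma~\ref{lem:third}, so that $U(t)=u(p,\gamma(t))$ has $U'''(0)\ne0$.

Along a sequence $\eps\to0$, call a quantity \emph{tempered} if it is $O(e^{C/\eps})$ for some $C$, and \emph{negligible} if it is $O(e^{-A/\eps})$ for every $A$. For functions of a complex variable this is understood on each compact set. By the two-constants theorem, tempered holomorphic functions on a connected open set which are negligible on a segment are negligible everywhere, together with their derivatives.

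If the proposition fails, there are a sequence $\eps\to0$ and a negligible $\eta>0$ such that $k_\eps(\sigma,\sigma)\ge-\eta\norm\sigma^2$ for all $\sigma$ on $B$.

\paragraph{Entire approximations.}
For a measure $\alpha$ on $B$, let $F_\alpha(t)=k_\eps(\alpha,\delta_{\gamma(t)})$ and $N_\alpha^2=k_\eps(\alpha,\alpha)+2\eta\norm\alpha^2$. Let $\ell$ be a measure on $[-r,r]$, identified with its image by $\gamma$. Then $k_\eps(\ell,\ell)$ is its squared norm in $\calH_\eps^*$. The quadratic form
\[
(a,b)\mapsto k_\eps(a\alpha+b\ell,a\alpha+b\ell)+2\eta\big(a^2\norm\alpha^2+b^2\norm\ell^2\big)
\]
is nonnegative, so $\abs{\int F_\alpha\,d\ell}\le N_\alpha(\norm\ell_{\calH_\eps^*}+\sqrt{2\eta}\norm\ell)$. The unit ball of $\calH_\eps$ is compact in $C([-r,r])$. By the Hahn--Banach theorem there is thus $\hat F_\alpha$, of norm at most $N_\alpha$ in $\calH_\eps$, with $\abs{\hat F_\alpha-F_\alpha}\le N_\alpha\sqrt{2\eta}$ on $[-r,r]$.

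Let $(e_i)$ be an orthonormal basis of $T_pM$. We apply this to $\delta_p$ and to
\[
\alpha_i=\frac{\eps}{\sqrt\eta}\big(\delta_{\exp_p(\sqrt\eta\,e_i)}-\delta_p\big).
\]
For small $\eps$ all these measures have $N_\alpha\le2$. Write $F=e^{-U/\eps}$. Up to a negligible error, $F_{\alpha_i}=-F\,\partial_{e_i}u(p,\gamma(t))$. The eikonal equation $\sum_i(\partial_{e_i}u)^2=2u$ shows that the entire functions
\[
\hat F=\hat F_{\delta_p},\qquad\hat W=\tfrac12\sum_i\hat F_{\alpha_i}^2
\]
differ negligibly from $F$ and $W=UF^2$ on $[-r,r]$. They are tempered by Lemma~\ref{lem:rkhs}(i). Since $U$ is analytic, the differences are also negligible on a fixed complex disc around $0$.

\paragraph{Absence of zeros.}
One checks that $W'F-2WF'+\eps F'F^2=0$. The tempered entire function
\[
Z=\hat W'\hat F-2\hat W\hat F'+\eps\hat F'\hat F^2
\]
is therefore negligible near $0$, hence on all of $\C$. Fix $R\ge1$. Cartan's minimum modulus theorem~\cite[Lecture 11]{Levin} states that if $f$ is holomorphic on $\{\abs t\le20R\}$, with $f(0)=1$ and $\abs f\le L$, then $\abs f\ge L^{-C}$ on some circle $\abs t=\rho\in[R,2R]$, where $C$ is absolute. Since $1/\hat F(0)$ is tempered, we get circles on which $1/\hat F$ is tempered. Integrate over them the identity
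\[
\frac{Z}{\hat F^3}=\Big(\frac{\hat W}{\hat F^2}\Big)'+\eps\frac{\hat F'}{\hat F}.
\]
This shows that $\eps$ times the number of zeros of $\hat F$ inside the circle is negligible. So for small $\eps$ in the sequence, $\hat F$ has no zero in $\{\abs t<R\}$.

\paragraph{Conclusion.}
The function $\hat U=-\eps\log\hat F$, chosen real at $0$, is holomorphic in $\{\abs t<R\}$. By Lemma~\ref{lem:rkhs}(i) it satisfies $\re\hat U\ge-R^2-1$. Carath\'eodory's inequality gives
\[
\abs{\hat U'''(0)}\le12\big(R^2+1+\hat U(0)\big)R^{-3}.
\]
Near $0$ the function $\hat F/F-1$ is negligible, so $\hat U\to U$ there with all derivatives. Letting $\eps\to0$ and then $R\to\infty$ gives $U'''(0)=0$, a contradiction.
\end{proof}

\subsection{The necessity of analyticity}\label{sec:analytic}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:det}]
By hypothesis there is $C_3\ge1$ such that $G_\eps(X)$ is positive semidefinite for every $C_3\eps$-separated set $X$. Fix $r\le1/(800C_3)$ with $4r$ less than the injectivity radius. Let $a=r/(2C_3)$, and fix $\rho\le r/4$ with $\rho^2\le a/100$. Let $x_0\in M$, let $\gamma$ be a unit-speed geodesic with $\gamma(0)=x_0$, and let $d(p,x_0)=2\rho$. Put $U(t)=u(p,\gamma(t))$ and $F_\eps=e^{-U/\eps}$. All the estimates below are uniform in $\gamma$ and $p$.

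\paragraph{Entire approximations.}
Let $C_3\eps\le\rho$ and $T=C_3\eps\mathbb Z\cap[r,2r]$. For $\abs t\le\rho$, the set $\gamma(T)\cup\{\gamma(t),p\}$ is $C_3\eps$-separated. Lemma~\ref{lem:rkhs}(ii) gives $f_t$ in the unit ball of $\calH_\eps$ which agrees with $F_\eps$ on $T\cup\{t\}$. The function $f_t-f_0$ is bounded by $2e^{400r^2/\eps}$ on $\{\abs z\le20r\}$, and it has at least $r/(C_3\eps)-1$ zeros in $[r,2r]$. Each of the corresponding Blaschke factors is at most $\frac14$ in modulus at $t$. Therefore $\hat F_\eps=f_0$ satisfies
\[
\abs{\hat F_\eps(t)-F_\eps(t)}\le8e^{400r^2/\eps}\,4^{-r/(C_3\eps)}\le8e^{-a/\eps},\qquad\abs t\le\rho .
\]

\paragraph{Absence of zeros.}
Since $F_\eps=F_{2\eps}^2$, the function $\hat F_\eps-\hat F_{2\eps}^2$ is bounded by $24e^{-a/2\eps}$ on $[-\rho,\rho]$, and by $2e^{\rho^2/\eps}$ on $\{\abs z\le\rho\}$. In each half-disc, the diameter has harmonic measure at least $\frac12$ seen from the points with $\abs z\le\rho/3$. Hence, for small $\eps$,
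\[
\abs{\hat F_\eps-\hat F_{2\eps}^2}\le7e^{-a/5\eps}\quad\text{on }\{\abs z\le\rho/3\}.
\]
Fix $\eps_0$ small. Then $\hat F_{\eps_0}(0)=e^{-2\rho^2/\eps_0}\ge4e^{-a/10\eps_0}$. The unit ball of $\calH_{\eps_0}$ is equicontinuous near $0$, so there is $\rho'\le\rho/3$ such that
\[
\abs{\hat F_\eps}\ge2e^{-a/10\eps}\quad\text{on }\{\abs z\le\rho'\}
\]
for $\eps=\eps_0$. This bound passes from $2\eps$ to $\eps$, because $4e^{-a/10\eps}-7e^{-a/5\eps}\ge2e^{-a/10\eps}$. It thus holds for all $\eps=2^{-j}\eps_0$.

\paragraph{Conclusion.}
For these $\eps$, the functions $-\eps\log\hat F_\eps$ are holomorphic on $\{\abs z<\rho'\}$, equal $2\rho^2$ at $0$, and have real part in $[-\rho^2,a/10]$. They are therefore uniformly bounded on $\{\abs z\le\rho'/2\}$. On the real axis they converge to $U$, since $U\le9\rho^2/2<a$ there. By Vitali's theorem, $U$ extends holomorphically to $\{\abs z<\rho'/2\}$ with a bound independent of $\gamma$.

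Consider the smooth function $u_p(v)=u(p,\exp_{x_0}v)$. We have shown that its homogeneous Taylor polynomials satisfy $\abs{P_j(v)}\le C(2\abs v/\rho')^j$ for real $v$, and that they sum to $u_p$ near $0$. By polarization the same bound holds for complex $v$, with an extra factor $(2e)^j$. So $u_p$ is analytic near $0$.

Finally choose $n(n+1)/2$ points $p$ for which the matrices $du_p(0)\otimes du_p(0)$ form a basis of the symmetric matrices. The linear equations $g^{ij}\partial_iu_p\,\partial_ju_p=2u_p$ then determine $g^{ij}$ as analytic functions near $0$. The metric is thus analytic near the center of every normal chart. The transition maps between these charts are isometries of analytic metrics, hence analytic.
\end{proof}

\section{Examples}\label{sec:examples}

We end with three situations covered by the results. The first uses both halves of the threshold, and the other two only the positive one.

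\subsection{Symmetric spaces}

Homogeneous Riemannian manifolds are complete and analytic. Theorem~\ref{thm:random} therefore applies to spheres, Grassmannians, hyperbolic spaces, and to the $m\times m$ positive definite matrices with the affine-invariant metric, for which $n=m(m+1)/2$ and $m\ge2$. In the usual parametrization $e^{-\lambda d^2}$, the Gram matrix of $N$ random points is, with probability tending to one, positive definite for all $\lambda\ge CN^{1/n}$ and indefinite for all $\lambda\le cN^{1/n}$.

Suppose instead that the data have a bounded, compactly supported density on an analytic submanifold of dimension $n'$. The restriction of $u$ still satisfies Assumption~\ref{ass:u}, so positivity holds for $\lambda\ge CN^{1/n'}$.

\subsection{Symmetrized Bregman divergences}

Let $\psi$ be an analytic function with positive definite Hessian on an open convex subset of $\R^n$, and let
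\[
u(x,y)=\tfrac12\big(\nabla\psi(x)-\nabla\psi(y)\big)\cdot(x-y).
\]
Assumption~\ref{ass:u} holds with $g=\nabla^2\psi$, so Theorem~\ref{thm:random}(i) applies. When $\psi$ is the log-partition function of a minimal exponential family, $u$ is the symmetrized Kullback--Leibler divergence and $g$ is the Fisher metric.

\subsection{Sinkhorn divergences}

Under Assumption~\ref{ass:u}, let $\mu_0,\mu_1$ be probability measures on a compact set $K$. Define
\begin{gather*}
\mathrm{OT}_\eps(\mu_0,\mu_1)=\min_\pi\int u\,d\pi+\eps\,\mathrm{KL}(\pi\,|\,\mu_0\otimes\mu_1),\\
S_\eps(\mu_0,\mu_1)=\mathrm{OT}_\eps(\mu_0,\mu_1)-\tfrac12\mathrm{OT}_\eps(\mu_0,\mu_0)-\tfrac12\mathrm{OT}_\eps(\mu_1,\mu_1),
\end{gather*}
where the minimum runs over couplings. It is shown in~\cite{Feydy} that $S_\eps\ge0$ when $k_\eps$ is a positive definite kernel. Without that hypothesis we obtain, for small $\eps$ and uniformly in the measures,
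\[
S_\eps(\mu_0,\mu_1)\ge-e^{-c/\eps}.
\]
To see this we follow their argument. Let $f_i$ be the symmetric potential of $\mathrm{OT}_\eps(\mu_i,\mu_i)$ and $\alpha_i=e^{f_i/\eps}\mu_i$, so that $k_\eps(\alpha_i,\alpha_i)=1$. Using $(f_0,f_1)$ in the dual problem gives $S_\eps\ge\frac\eps2k_\eps(\alpha_0-\alpha_1,\alpha_0-\alpha_1)$. Partition $K$ into $O(\eps^{-n/2})$ cells of diameter $O(\sqrt\eps)$. Since $k_\eps\ge c$ on each cell, $k_\eps(\alpha_i,\alpha_i)=1$ implies $\norm{\alpha_i}\le C\eps^{-n/4}$. Theorem~\ref{thm:garding}(i) concludes.

\end{document}
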